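\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Pscr}{\mathcal P}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Law}{\mathcal L}

\title[Non-uniqueness of nonlinear Markov processes: a short proof]
{A short proof of the non-uniqueness of nonlinear Markov processes with prescribed time marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abedi, Bechtold and Rehmeier showed that one-dimensional time marginals do not determine a nonlinear Markov process in the sense of McKean: the heat kernel and the Barenblatt solutions of the porous medium and $p$-Laplace equations each carry a continuum of such processes. We prove this in a few lines by running one Ornstein--Uhlenbeck process at different speeds. With another stationary diffusion in its place, the same device yields existence, uniqueness and the nonlinear Markov property for their interpolating McKean--Vlasov SDEs, for all three equations at once. Neither argument uses the superposition principle or a uniqueness theorem for Fokker--Planck equations.
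\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The one-dimensional time marginals of a time-homogeneous Markov process $\{P^z\}_{z\in\R^d}$ are its transition kernels, so they determine it. In this way the fundamental solutions of a linear parabolic equation single out one process, as the heat kernel singles out Brownian motion.

\subsubsection*{Nonlinear PDEs and nonlinear Markov processes}
For nonlinear equations the Chapman--Kolmogorov equations fail in general. Following McKean \cite{McK}, Rehmeier and R\"ockner \cite{RR} introduced nonlinear Markov processes to cover this case; see \cite{BRR,BGRR,ORS} for further examples. Abedi, Bechtold and Rehmeier \cite{ABR} then proved that the marginals no longer determine the process. Their examples have as marginals the fundamental solutions $u^z$, started from $\delta_z$, of
\begin{equation}\label{eq:PDEs}
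\partial_tu=\tfrac12\Delta u,\qquad
\partial_tu=\Delta u^m\quad(m>1),\qquad
\partial_tu=\nabla\cdot(|\nabla u|^{p-2}\nabla u)\quad(p>2).
\end{equation}

Two processes with heat kernel marginals are treated by hand in \cite[Propositions 5.1 and 5.2]{ABR}, by computing their disintegrations. The continua, and all the Barenblatt examples, come from a longer scheme. The PDE is rewritten as a Fokker--Planck equation (FPE) in many ways, and each FPE is lifted to a McKean--Vlasov SDE (MV-SDE) by the superposition principle \cite{Tre}. The nonlinear Markov property is then deduced from the extremality criterion of \cite{RR}, which is checked case by case through uniqueness theorems for linear FPEs \cite{BKRS,BeRu}. Our purpose is to reach the same conclusions directly.

\subsubsection*{List of main results}
Fix $d\ge1$ and any one of the equations \eqref{eq:PDEs}. Put $\mu^z_t:=u^z(t,x)\,dx$ for $t>0$, $\mu^z_0:=\delta_z$, and $\Pscr_0:=\{\mu^z_t:t\ge0,\ z\in\R^d\}$.

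\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*,itemsep=.5em]
\item (Section \ref{sec:OU}) The first result is \cite[Theorem 1.1]{ABR}, including the continuum of examples.

\begin{theorem}\label{thm:main}
One-dimensional time marginals do not determine a nonlinear Markov process. Indeed, there are nonlinear Markov processes $\{Q^{\beta,\zeta}\}_{\zeta\in\Pscr_0}$, $\beta\in[0,\infty)$, such that for every $\zeta=\mu^z_r\in\Pscr_0$ the laws $Q^{\beta,\zeta}$, $\beta\ge0$, all have the marginals $(\mu^z_{r+t})_{t\ge0}$ and are pairwise mutually singular.
\end{theorem}

\item (Section \ref{sec:SDE}) In \cite{ABR} the examples are moreover the unique solutions of MV-SDEs
\begin{equation}\label{eq:MV}
\begin{cases}
dX_t=(1-\beta)\,b(X_t,u(t,\cdot))\,dt+\sqrt{2\beta\,a(X_t,u(t,\cdot))}\,dW_t,\\
\Law(X_t)=u(t,x)\,dx,\quad t>0,
\end{cases}
\end{equation}
whose coefficients are recalled in Section \ref{sec:coeff}. We recover this as well.

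\begin{theorem}\label{thm:SDE}
For all $\beta\ge0$ and $z\in\R^d$, equation \eqref{eq:MV} has exactly one solution path law $P^{\beta,z}$ with marginals $(\mu^z_t)_{t\ge0}$. For fixed $\beta$, the family $\{P^{\beta,z}\}_{z\in\R^d}$ is a nonlinear Markov core. For fixed $z$, the laws $P^{\beta,z}$, $\beta\ge0$, are pairwise mutually singular, and $P^{1,z}$ is the law of a martingale.
\end{theorem}

This contains \cite[Propositions 5.1--5.3, 6.1--6.3, 7.2 and 7.3]{ABR}, and the $p$-Laplace interpolation sketched in \cite[Remark 7.5]{ABR}. The examples of \cite{ABR} outside the family \eqref{eq:MV} are not needed for non-uniqueness and are not revisited.
\end{enumerate}

\subsubsection*{Details on main results}
The proofs rest on two observations. First, the measure $\mu^z_t$ reveals both $z$ and $t$. Hence any ordinary, time-inhomogeneous Markov processes with these marginals form a nonlinear Markov process (Lemma \ref{lem:core}), and no disintegration has to be computed. Second, $\mu^z_t$ is the law of $z+t^\alpha\eta$ for a fixed exponent $\alpha$ and random vector $\eta$, and a stationary process keeps its marginals when its clock is changed. The processes of Theorems \ref{thm:main} and \ref{thm:SDE} are, respectively,
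\[
z+t^\alpha\,T(Z_{\beta t})\qquad\text{and}\qquad z+t^\alpha\,Y_{\alpha\beta\log t}.
\]
Here $Z$ is a stationary Ornstein--Uhlenbeck process, $T$ is a radial change of variables, and $Y$ is a stationary diffusion which never reaches the set where its noise degenerates.

The constructions have well-known ancestors. The passage between self-similar and stationary processes is due to Lamperti \cite{Lam}. The closest work is that of Fan, Hamza and Klebaner \cite[Proposition 2.3 and Theorem 3.1]{FHK}, who mimic a given real self-similar Markov process by subordinating its Lamperti transform. For a deterministic subordinator their generator has exactly the interpolated form of \eqref{eq:MV}. Prescribing marginals by transforming an Ornstein--Uhlenbeck process is standard in copula modelling \cite{BST}. For $d=1$, $Y$ is the diffusion with linear drift of \cite{BSS}, and in general its diffusion coefficient is a Stein kernel \cite{MRRS}. The process $t^\alpha\eta$ appears, for $d=1$, in \cite{DGG}, and the rescaled radial part of $p$-Brownian motion is studied in \cite{Bra}. What is added here is that these devices, combined with Lemma \ref{lem:core}, replace the whole scheme described above.

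\subsubsection*{Organization of the paper}
Sections \ref{sec:prelim} and \ref{sec:cores} contain the definitions and Lemma \ref{lem:core}. Theorem \ref{thm:main} is proved in Section \ref{sec:OU}, from this lemma and Section \ref{sec:profiles} alone. Theorem \ref{thm:SDE} is proved in Section \ref{sec:SDE}. The Appendix, which neither theorem needs, gives a direct proof of the abstract criterion \cite[Theorem 4.6]{ABR}.

\subsubsection*{Notation}
$\Pscr$ is the set of Borel probability measures on $\R^d$, and $\Law(\cdot)$ denotes a law. A path law is a Borel probability measure $P$ on $C([0,\infty);\R^d)$. We write $\pi_t$ for the coordinate maps, $\Fscr_s:=\sigma(\pi_r:r\le s)$ and $P_t:=P\circ\pi_t^{-1}$.

\section{Preliminaries on fundamental solutions and McKean--Vlasov SDEs}\label{sec:prelim}

\subsection{Self-similar form}\label{sec:profiles}
The heat kernel and the Barenblatt solutions are
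\[
u^z(t,x)=t^{-\alpha d}g\big(t^{-\alpha}|x-z|\big),
\]
with the following exponents and profiles, where $C>0$ normalizes the mass to one:
\begin{alignat*}{3}
&\text{heat:}&\alpha&=\tfrac12,&g(r)&=(2\pi)^{-d/2}e^{-r^2/2};\\
&\text{porous medium:}\quad&\alpha&=\tfrac1{d(m-1)+2},\quad&
g(r)&=\big(C-\tfrac{\alpha(m-1)}{2m}r^2\big)_+^{\frac1{m-1}};\\
&\text{$p$-Laplace:}&\alpha&=\tfrac1{d(p-2)+p},&
g(r)&=\big(C-\tfrac{p-2}{p}\alpha^{\frac1{p-1}}r^{\frac p{p-1}}\big)_+^{\frac{p-1}{p-2}}.
\end{alignat*}
In each case $\{g>0\}=[0,R)$ for some $R\in(0,\infty]$, and $g$ is $C^1$ and decreasing there. Let $D:=\{y\in\R^d:|y|<R\}$, and let $\eta$ have density $g(|y|)$. Then
\begin{equation}\label{eq:selfsim}
\mu^z_t=\Law(z+t^\alpha\eta),\qquad t\ge0.
\end{equation}
This measure has mean $z$ and total variance $t^{2\alpha}\E|\eta|^2$, so $(t,z)\mapsto\mu^z_t$ is injective.

\subsection{Associated McKean--Vlasov SDEs}\label{sec:coeff}
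Write \eqref{eq:PDEs} as $\partial_tu=\nabla\cdot J(u)$, with $J(u)=\frac12\nabla u$, $\nabla u^m$ and $|\nabla u|^{p-2}\nabla u$, respectively. The coefficients of \cite{ABR} are $b(x,u):=-J(u)(x)/u(x)$ and, respectively,
\[
a(x,u):=\tfrac12,\qquad a(x,u):=u(x)^{m-1},\qquad
a(x,u):=-\frac1{u(x)}\int_{|x-z|}^\infty|U'(r)|^{p-2}U'(r)\,dr,
\]
the last for radial densities $u=U(|\cdot-z|)$. They are set to zero on $\{u=0\}$. A \emph{solution path law} of \eqref{eq:MV} is the law of a weak solution for which the drift and the square of the noise coefficient are integrable over $[0,t]\times\Omega$ for all $t$.

Differentiating the profiles shows that $\frac12g'$, $(g^m)'$ and $|g'|^{p-2}g'$, respectively, equal $-\alpha rg$. By the value of $\alpha$, this gives $J(u^z)=-\alpha t^{-1}(x-z)u^z$. In all three cases, $a\,u^z$ is the potential of this radial field that vanishes at infinity. So if we put
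\[
H(r):=\int_r^Rv\,g(v)\,dv,\qquad h(r):=\frac{H(r)}{g(r)},\qquad 0\le r<R,
\]
then on the open set $G^z:=\{(t,x):t>0,\ |x-z|<Rt^\alpha\}$ we have
\begin{equation}\label{eq:frozen}
b(x,u^z(t,\cdot))=\alpha\,\frac{x-z}t,\qquad
a(x,u^z(t,\cdot))=\alpha\,t^{2\alpha-1}h\big(t^{-\alpha}|x-z|\big).
\end{equation}
Since $h$ is positive and $C^1$ on $[0,R)$, the function $\sqrt{h(|\cdot|)}$ is locally Lipschitz on $D$.

\section{Markov processes and cores}\label{sec:cores}

We use the definitions of \cite{RR} and \cite[Definitions 3.3 and 3.6]{ABR}.

\begin{definition}
Let $\Pscr_0\subseteq\Pscr$. Path laws $\{P^\zeta\}_{\zeta\in\Pscr_0}$ form a \emph{nonlinear Markov process} if for all $\zeta\in\Pscr_0$, $s,t\ge0$ and Borel $A\subseteq\R^d$ we have $P^\zeta_0=\zeta$, $\xi:=P^\zeta_s\in\Pscr_0$, and
\begin{equation}\label{eq:NMP}
P^\zeta(\pi_{s+t}\in A\mid\Fscr_s)=P^{\xi,\pi_s}(\pi_t\in A)\qquad P^\zeta\text{-a.s.}
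\end{equation}
Here $P^{\xi,y}$ is the regular conditional law of $P^\xi$ given $\pi_0=y$.
\end{definition}

\begin{definition}\label{def:core}
Let $(t,z)\mapsto\mu^z_t\in\Pscr$ be injective on $[0,\infty)\times\R^d$, with $\mu^z_0=\delta_z$ and with image $\Pscr_0$. For each $z$, let $X^z$ be a continuous process with marginals $(\mu^z_t)_{t\ge0}$. The laws $\Law(X^z)$ form a \emph{nonlinear Markov core} if the laws
\[
P^\zeta:=\Law(X^z_{r+\cdot}),\qquad\zeta=\mu^z_r\in\Pscr_0,
\]
form a nonlinear Markov process, called the \emph{induced} one.
\end{definition}

We call a single process $X$ \emph{Markov} if $\Prob(X_{s+t}\in A\mid X_v,\,v\le s)=\Prob(X_{s+t}\in A\mid X_s)$ for all $s$, $t\ge0$ and $A$. Time homogeneity is not required. This property survives a nondecreasing deterministic change of time. It also survives the application of an injective continuous map at each time, which changes none of the $\sigma$-algebras. At a deterministic initial value it holds trivially.

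\begin{lemma}\label{lem:core}
In Definition \ref{def:core}, if every $X^z$ is Markov, then the laws $\Law(X^z)$ form a nonlinear Markov core.
\end{lemma}

\begin{proof}
Let $\zeta=\mu^z_r$ and $X=X^z$. Then $P^\zeta_0=\zeta$ and $\xi=\mu^z_{r+s}\in\Pscr_0$, so that $P^\xi=\Law(X_{r+s+\cdot})$. By the definition of $P^{\xi,y}$, and then by the Markov and tower properties,
\[
P^{\xi,X_{r+s}}(\pi_t\in A)=\Prob(X_{r+s+t}\in A\mid X_{r+s})
=\Prob(X_{r+s+t}\in A\mid X_{r+v},\ 0\le v\le s).
\]
This is \eqref{eq:NMP} for $P^\zeta=\Law(X_{r+\cdot})$.
\end{proof}

\begin{remark}
Conversely, the right-hand side of \eqref{eq:NMP} is a function of $\pi_s$. So each law in a nonlinear Markov process is Markov, and is therefore determined by its two-dimensional marginals. This is \cite[Theorem 1.2]{ABR}.
\end{remark}

\section{From one stationary process to many nonlinear Markov processes}\label{sec:OU}

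\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be a $d$-dimensional Brownian motion and $Z_s:=e^{-s}W_{e^{2s}}$. This is a continuous stationary Gaussian Markov process with covariance $e^{-|s-s'|}$ times the identity. The distribution functions $F$ of $|Z_0|$ and $F_\eta$ of $|\eta|$ are homeomorphisms onto $[0,1)$ from $[0,\infty)$ and $[0,R)$, respectively. Hence
\[
T(y):=F_\eta^{-1}\big(F(|y|)\big)\frac y{|y|},\qquad T(0):=0,
\]
is a homeomorphism from $\R^d$ onto $D$. The vectors $T(Z_0)$ and $\eta$ are spherically symmetric and their norms have the same law, so $\Law(T(Z_0))=\Law(\eta)$. For $\beta\ge0$ set
\[
X^{\beta,z}_t:=z+t^\alpha\,T(Z_{\beta t}),\qquad t\ge0.
\]
This process is continuous, and by \eqref{eq:selfsim} its marginals are $\mu^z_t$. It is Markov, since it starts at $z$ and $X^{\beta,z}_t$ is an injective continuous function of $Z_{\beta t}$ for $t>0$. By Lemma \ref{lem:core}, the laws $Q^{\beta,\zeta}:=\Law(X^{\beta,z}_{r+\cdot})$, $\zeta=\mu^z_r$, form a nonlinear Markov process with the required marginals.

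It remains to read off $\beta$ from the path. Fix $\zeta=\mu^z_r$, and for $k\ge1$ put $V_k:=T^{-1}\big((r+k)^{-\alpha}(\pi_k-z)\big)$, with $T^{-1}:=0$ outside $D$. Under $Q^{\beta,\zeta}$, the sequence $(V_k)$ has the law of $(Z_{\beta(r+k)})$. For $\beta=0$ it is constant. For $\beta>0$ it is stationary and Gaussian with correlations tending to zero, hence ergodic. In both cases
\[
\frac1n\sum_{k=1}^n|V_{k+1}-V_k|^2\longrightarrow\E|Z_\beta-Z_0|^2=2d\,(1-e^{-\beta})
\qquad Q^{\beta,\zeta}\text{-a.s.}
\]
The limit is strictly increasing in $\beta$, so these laws are pairwise mutually singular.
\end{proof}

\section{From one stationary diffusion to many McKean--Vlasov SDEs}\label{sec:SDE}

We prove Theorem \ref{thm:SDE} in three steps. Apart from It\^o's theory for locally Lipschitz coefficients, we use one textbook fact about the scale function and speed measure of a diffusion on an interval.

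\begin{proposition}[{\cite[Proposition 5.5.22]{KS}, \cite[Theorem V.54.5]{RW}}]\label{prop:1D}
Let $I$ be an open interval, and let $A\in C^1(I)$ and $M\in C(I)\cap L^1(I)$ be positive. Suppose that $\int dr/A(r)$ diverges at both ends of $I$. Then the diffusion with generator $f\mapsto(Af')'/M$ never leaves $I$, and $M(r)\,dr$, once normalized, is an invariant law for it.
\end{proposition}

\subsection{Step (1): The stationary diffusion}

\begin{lemma}\label{lem:Y}
The solution of
\begin{equation}\label{eq:Y}
dY_s=-Y_s\,ds+\sqrt{2h(|Y_s|)}\,dB_s,\qquad\Law(Y_0)=\Law(\eta),
\end{equation}
where $B$ is a $d$-dimensional Brownian motion, stays in $D$ for all time and is a stationary Markov process.
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz on $D$, so there is a unique solution up to the exit time from $D$. If $d=1$, put $\rho:=Y$ and $I:=(-R,R)$. If $d\ge2$, put $\rho:=|Y|$ and $I:=(0,R)$. By It\^o's formula and $H'(r)=-rg(r)$, until it leaves $I$ the process $\rho$ is the diffusion with generator
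\[
h(|r|)\Big(f''+\frac{d-1}rf'\Big)-rf'=\frac{(Af')'}M,\qquad
A(r):=|r|^{d-1}H(|r|),\quad M(r):=|r|^{d-1}g(|r|).
\]
We check that $\int dr/A$ diverges at both ends of $I$. If $R<\infty$, it diverges as $|r|\to R$ because $H(|r|)\le Rg(0)(R-|r|)$. If $R=\infty$, it does so because $H=g$ is Gaussian. For $d\ge2$, it diverges at $0$ because $A(r)\le H(0)r^{d-1}$.

By Proposition \ref{prop:1D}, $\rho$ never leaves $I$. Thus $Y$ is a time-homogeneous Markov process in $D$. The density of $\rho_0$ is proportional to $M$, so $|Y_s|$ has the law of $|\eta|$ for all $s$. The law of $Y_s$ is spherically symmetric by uniqueness, since \eqref{eq:Y} is invariant under orthogonal maps. Hence $\Law(Y_s)=\Law(\eta)$.
\end{proof}

Extend $Y$ to a stationary Markov process indexed by $\R$. Equation \eqref{eq:Y} then holds on all of $\R$, with the Brownian increments $dB_s:=(2h(|Y_s|))^{-1/2}(dY_s+Y_s\,ds)$.

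\subsection{Step (2): Existence and the nonlinear Markov property}
Put $\lambda:=\alpha\beta$ and
\[
X_t:=z+t^\alpha\,Y_{\lambda\log t}\quad(t>0),\qquad X_0:=z.
\]
By Lemma \ref{lem:Y}, $X$ is Markov, has marginals $\mu^z_t$, and satisfies $(t,X_t)\in G^z$ for all $t>0$. If $\beta=0$, then $X_t=z+t^\alpha Y_0$ solves \eqref{eq:MV} by \eqref{eq:frozen}. If $\beta>0$, then
\[
W_t:=\lambda^{-1/2}\int_{-\infty}^{\lambda\log t}e^{s/(2\lambda)}\,dB_s
\]
is a Brownian motion in the filtration of $X$, because $\lambda^{-1}\int_{-\infty}^{\lambda\log t}e^{s/\lambda}\,ds=t$. On $(0,\infty)$, the product rule gives
\begin{align*}
dX_t&=\alpha t^{\alpha-1}Y_{\lambda\log t}\,dt
+t^\alpha\Big(-\frac\lambda t\,Y_{\lambda\log t}\,dt+\sqrt{\frac{2\lambda}t\,h(|Y_{\lambda\log t}|)}\,dW_t\Big)\\
&=(1-\beta)\,\alpha\,\frac{X_t-z}t\,dt+\sqrt{2\beta\,\alpha t^{2\alpha-1}h\big(t^{-\alpha}|X_t-z|\big)}\,dW_t .
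\end{align*}
By \eqref{eq:frozen}, this is \eqref{eq:MV}. To include $t=0$, note that
\[
\E|b(X_t,u^z(t,\cdot))|=\alpha t^{\alpha-1}\E|\eta|,\qquad
\E\,a(X_t,u^z(t,\cdot))=\alpha t^{2\alpha-1}\int_DH(|y|)\,dy.
\]
The last integral is finite, since either $H$ and $D$ are bounded or $H$ is Gaussian. Both expectations are thus integrable near $t=0$. So the two integrals in \eqref{eq:MV} exist from time $0$ and are continuous, and the stochastic one is a square-integrable martingale. Consequently $X_t$ has an almost sure limit as $t\downarrow0$, and this limit is $z$ because $\mu^z_t\to\delta_z$.

Therefore $X$ is a continuous solution on $[0,\infty)$, and it is a martingale if $\beta=1$. By Lemma \ref{lem:core}, the laws $P^{\beta,z}:=\Law(X)$, $z\in\R^d$, form a nonlinear Markov core.

\subsection{Step (3): Uniqueness and mutual singularity}
Let $X'$ be any weak solution of \eqref{eq:MV} with marginals $\mu^z_t$, and let $\varepsilon>0$. From time $\varepsilon$ on, $X$ and $X'$ solve the same ordinary SDE, whose coefficients are locally Lipschitz on $G^z$ by \eqref{eq:frozen}. They have the same law at time $\varepsilon$, and both start inside $G^z$. Hence they have the same law when stopped on leaving any given compact subset of $G^z$. Since $X$ never leaves $G^z$, exhausting $G^z$ by compact sets shows that $X$ and $X'$ have the same law on $[\varepsilon,\infty)$. As $\varepsilon$ is arbitrary and $X'_0=z$, we get $\Law(X')=P^{\beta,z}$.

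Finally, under $P^{\beta,z}$ the quadratic variation of the first coordinate over $[1,2]$ equals $\beta S$, where
\[
S:=2\int_1^2a(\pi_t,u^z(t,\cdot))\,dt\in(0,\infty)\quad\text{a.s.}
\]
The functional $S$ does not involve $\beta$. Given $\beta\ne\beta'$, choose partitions of $[1,2]$ along which the sums of squared increments converge almost surely under both $P^{\beta,z}$ and $P^{\beta',z}$. Their limit, divided by $S$, is $\beta$ under one law and $\beta'$ under the other. This completes the proof of Theorem \ref{thm:SDE}.\qed

\appendix
\section{The extremality criterion}

Lemma \ref{lem:core} does not need self-similarity. We use it here to prove \cite[Theorem 4.6]{ABR} without appeal to the construction theorems of \cite{RR}. Reweighting a martingale solution by a function of its past is a classical device \cite[Theorem 6.2.3]{SV}, and its combination with extremality comes from \cite{RR}. The choice of weights below gives uniqueness and the Markov property in one computation.

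Let $\{\mu^z_t\}$ be as in Definition \ref{def:core}, and consider a general MV-SDE
\begin{equation}\label{eq:general}
dX_t=b(X_t,\Law(X_t))\,dt+\sigma(X_t,\Law(X_t))\,dW_t.
\end{equation}
Assume that $b^z_t(x):=b(x,\mu^z_t)$ and $\sigma^z_t(x):=\sigma(x,\mu^z_t)$ are defined and Borel on $(0,\infty)\times\R^d$, with
\begin{equation}\label{eq:int}
\int_0^t\!\!\int\big(|b^z_r|+|\sigma^z_r|^2\big)\,d\mu^z_r\,dr<\infty\qquad\text{for all }t>0.
\end{equation}
Put $L^z_t\varphi:=\frac12\operatorname{tr}\big(\sigma^z_t(\sigma^z_t)^T\nabla^2\varphi\big)+b^z_t\cdot\nabla\varphi$. Let $K^z_s$ be the convex set of weakly continuous curves $(\nu_t)_{t\ge s}$ in $\Pscr$ for which the coefficients of $L^z$ are locally $\nu_t\,dt$-integrable and
\[
\int\varphi\,d\nu_t=\int\varphi\,d\mu^z_s+\int_s^t\!\!\int L^z_r\varphi\,d\nu_r\,dr
\qquad\text{for all }t\ge s,\ \varphi\in C_c^2(\R^d).
\]
The superposition principle \cite[Theorem 2.5]{Tre} states that if $\mu^z\in K^z_0$ and \eqref{eq:int} holds, then $\mu^z$ is the marginal curve of a solution of the martingale problem for $L^z$. Equivalently, it is the marginal curve of a solution path law of \eqref{eq:general}.

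\begin{theorem}
Suppose that for each $z$ we have $\mu^z\in K^z_0$, and that $(\mu^z_t)_{t\ge s}$ is an extreme point of $K^z_s$ for every $s>0$. Then \eqref{eq:general} has exactly one solution path law $P^z$ with marginals $\mu^z$, and $\{P^z\}_{z\in\R^d}$ is a nonlinear Markov core.
\end{theorem}

\begin{proof}
Existence is the superposition principle. Let $P$ and $Q$ be solution path laws with marginals $\mu^z$, possibly equal. Fix $0<s\le t$, a bounded Borel function $f$, and $\Gamma\in\Fscr_s$. Write $P(\Gamma\mid\pi_s)=\gamma(\pi_s)$ with $0\le\gamma\le1$, and $\E_Q[f(\pi_t)\mid\pi_s]=\phi(\pi_s)$. The measures
\[
N:=1_\Gamma\,P+(1-\gamma(\pi_s))\,Q,\qquad N':=1_{\Gamma^c}\,P+\gamma(\pi_s)\,Q
\]
both have marginal $\mu^z_s$ at time $s$, and $N+N'=P+Q$. The weights are bounded and $\Fscr_s$-measurable, so both measures solve the martingale problem from time $s$ on. Their marginal curves therefore lie in $K^z_s$ and have midpoint $\mu^z$. By extremality, $N_t=\mu^z_t=Q_t$, that is,
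\[
\E_P[1_\Gamma f(\pi_t)]=\E_Q[\gamma(\pi_s)f(\pi_t)]=\int\gamma\phi\,d\mu^z_s=\E_P[1_\Gamma\,\phi(\pi_s)].
\]
Hence $\E_P[f(\pi_t)\mid\Fscr_s]=\phi(\pi_s)$, where $\phi$ does not depend on $P$. So $P$ is Markov, and by iteration its finite-dimensional marginals at positive times agree with those of $Q$. Since $\pi_0=z$ under both laws, $P=Q$. Lemma \ref{lem:core} concludes the proof.
\end{proof}

\end{document}
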